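# A short proof that ADS does not imply bounded Ramsey's theorem for pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Houérou and Patey proved that every countable topped model of $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\neg\mathsf I\Sigma^0_2$ has an $\omega$-extension that satisfies the ascending descending sequence principle but not bounded Ramsey's theorem for pairs. We give a short proof. It uses an invariant with no growth rates, treats arbitrary linear orders in a single construction, and rests on one lemma that controls the jump and the invariant together. The method also applies to the chain antichain principle, which answers one of their questions.

## 1. Introduction

We consider three statements of second-order arithmetic.

- $\mathsf{BRT}^2_2$: every graph on $\mathbb N$ that, for some $\ell$, has no clique of size $\ell$ has an infinite independent set.
- $\mathsf{ADS}$: every linear order on $\mathbb N$ has an infinite ascending or descending sequence.
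- $\mathsf{CAC}$: every partial order on $\mathbb N$ has an infinite chain or antichain.

Over $\mathsf{RCA}_0$, $\mathsf{CAC}$ implies $\mathsf{ADS}$ [HS]. The principle $\mathsf{BRT}^2_2$ implies $\mathsf B\Sigma^0_2$ (Hirst). It follows from $\mathsf I\Sigma^0_2$ (Belanger, Yokoyama) and from the Erdős–Moser theorem (Soldà); see [LP, §2].

A model is *topped* if one of its sets computes all the others. An *$\omega$-extension* adds sets but no numbers. The two main theorems of Le Houérou and Patey are as follows.

**Theorem A** [LP]. *Let $\mathcal M\models\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\neg\mathsf I\Sigma^0_2$ and $Z\in\mathcal M$. Then $\mathcal M$ contains an instance $f$ of $\mathsf{BRT}^2_2$ with no $\Delta_1(f\oplus Z)$-definable solution.*

**Theorem B** [LP]. *Every countable topped model of $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\neg\mathsf I\Sigma^0_2$ has an $\omega$-extension satisfying $\mathsf{RCA}_0+\mathsf{ADS}+\neg\mathsf{BRT}^2_2$.*

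Most of the work lies in Theorem B, and to my knowledge the proof in [LP] is the only previous one. It splits $\mathsf{ADS}$ into its stable version and the cohesiveness principle, with a separate forcing construction for each. Its invariant involves an auxiliary $\Delta_2$ set and a tower of exponentials. Both change at every extension, and their maintenance requires estimates on the sizes of program indices. The stable case uses trees of split pairs and rotates through five kinds of requirements. Three lemmas take their proofs from [LPY].

### What is new

We prove both theorems in full. The proof of Theorem B is simpler in three ways.

1. **The invariant is qualitative.** It is the same at every extension. There is no auxiliary set, tower function or size estimate.
2. **There is one construction.** We choose a Dedekind cut in the given order and build monotone sequences towards it. Stability and cohesiveness are not used.
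3. **One split pair replaces the trees.** We maximize the number of halting computations on each side of the cut, and take the first split pair attaining these two numbers. This decides a block of the jump and preserves the invariant at once (Lemma 5).

A small modification gives a stronger theorem, which answers [LP, Question 5.3] negatively.

**Theorem C.** *Theorem B holds with $\mathsf{CAC}$ in place of $\mathsf{ADS}$. In particular, $\mathsf{RCA}_0+\mathsf{CAC}\nvdash\mathsf{BRT}^2_2$.*

Theorems A and B are proved in Sections 3 and 4. Section 5 is needed only for Theorem C.

### Sources of the ideas

The graph in Section 3 is a condensed version of the one in [LP]. What changes is the property we extract from it. That property is a variant of Patey's constant-bound immunity [P], which is related to Liu's constant-bound enumerations [L]. Patey proved that $\mathsf{CAC}$ preserves constant-bound immunity over the standard integers, by a construction that does not control the jump.

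Split pairs come from [LST]. The use of the assumption that there is no computable solution follows [HS]. Preserving $\mathsf B\Sigma^0_2$ by deciding the jump in blocks follows [CSY, LPY]. Using weak König's lemma at the level of the jump follows Belanger [B]. Beyond the general facts in Section 2, we assume no result from these papers.

## 2. Conventions and standard facts

Fix the first-order part $M$ of a model of $\mathsf{RCA}_0$. All numbers, including program indices, range over $M$. *Finite* means coded in $M$, and *infinite* means unbounded in $M$. For $Z\subseteq M$, *$Z$-computable* means $\Delta_1(Z)$ and *$Z$-c.e.* means $\Sigma_1(Z)$, with number parameters allowed. As usual, $\mathsf B\Sigma_2(Z)$ includes $\Delta_0(Z)$-induction and implies $\mathsf I\Sigma_1(Z)$.

**(F1)** Under $\mathsf I\Sigma_1(Z)$, the $Z$-computable sets form a model of $\mathsf{RCA}_0$. In particular, primitive recursion and the finite Ramsey theorem are available, and bounded $\Sigma_1(Z)$ or $\Pi_1(Z)$ sets are finite. Under $\mathsf B\Sigma_2(Z)$, this model satisfies $\mathsf B\Sigma^0_2$. See [HP, S].

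The theory $\mathsf{RCA}_0^*$ has $\Delta^0_1$-comprehension, $\Delta^0_0$-induction and exponentiation. It proves $\Sigma^0_1$-collection, that bounded sets are finite, and the usual normal form and s-m-n theorems for oracle computations.

**(F2)** If $M$ is countable and $\mathsf B\Sigma_2(Z)$ holds, there is a family $\mathcal W$ containing all $Z$-c.e. sets such that $(M,\mathcal W)$ satisfies $\mathsf{RCA}_0^*$ and weak König's lemma.

Indeed, the $\Delta_2(Z)$ sets form a model of $\mathsf{RCA}_0^*$ (see [B, §2]). By Simpson and Smith [SS], every countable model of $\mathsf{RCA}_0^*$ has an $\omega$-extension satisfying $\mathsf{RCA}_0^*$ and weak König's lemma.

We say *$\Sigma_1$ over $\mathcal W$* for $\Sigma^0_1$ with set parameters from $\mathcal W$.

**(F3)** If $(M,\mathcal W)\models\mathsf{RCA}_0^*$ and $\mathcal W$ contains all $X$-c.e. sets, then every $\Sigma_2(X)$ relation is $\Sigma_1$ over $\mathcal W$. Hence $\mathsf B\Sigma_2(X)$ holds.

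## 3. The graph

Fix a set $Y$ such that $\mathsf I\Sigma_1(Y)$ holds and $\mathsf I\Sigma_2(Y)$ fails.

Given a graph on $M$, call a vertex *dead* if it is adjacent to all sufficiently large vertices. A *$b$-block* is a set of $b^2$ numbers, all at least $b$. A block is *live* if it contains no dead vertex. Our invariant is the following.

**Definition.** A set $Z$ is *safe* for the graph if for every $k$ there is $b$ such that no computation $\Phi_e^Z(b)$ with $e<k$ outputs a live $b$-block.

By the s-m-n theorem, safety applies to any finite family of uniformly partial $Z$-computable functions: there is one input $b$ on which none of them outputs a live $b$-block.

**Lemma 1.** *If $\mathsf I\Sigma_1(Z)$ holds and $Z$ is safe, then there is no infinite $Z$-computable independent set.*

*Proof.* Such a set $H$ contains no dead vertex. So the $Z$-computable function sending $b$ to the first $b^2$ elements of $H\cap[b,\infty)$ outputs a live $b$-block on every input $b$. ∎

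**Lemma 2.** *There is a $Y$-computable graph with cliques of bounded size for which $Y$ is safe.*

*Proof.* Suppose induction fails for $\exists u\,\forall v\,\theta(i,u,v)$, where $\theta$ is $\Delta_0(Y)$. Then for some $a$ the set
$$I=\{i<a:\exists u\,\forall v\,\theta(i,u,v)\}$$
is not finite. The least witnesses $u$ for the members of $I$ are unbounded, since otherwise $I$ would be a bounded $\Pi_1(Y)$ set.

Let $u_i(y)$ be the least $u<y$ such that $\forall v<y\ \theta(i,u,v)$, or $y$ if there is none. This is nondecreasing in $y$. Let $b_i(y)$ be the least $t\le y$ with $u_i(t)=u_i(y)$. Then
$$y<z\quad\Longrightarrow\quad b_i(z)=b_i(y)\ \text{ or }\ b_i(z)>y. \tag{1}$$
For $i\in I$, the value $u_i(y)$ is eventually the least witness for $i$. So $b_i(y)$ is eventually constant, with limit at least that witness. These limits are therefore unbounded.

For each $b$, run the computations $\Phi_e^Y(b)$ for $e<b$. List the $b$-blocks they output as $D_1,D_2,\dots$, in order of appearance. There are at most $b$ of them. By the usual convention, a block that appears by stage $y$ lies in $[0,y)$. Put $F^b_0=\varnothing$, and when $D_j$ appears put
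$$F_j^b=\bigl\{\min\bigl(D_l\setminus(F^b_0\cup\dots\cup F^b_{j-1})\bigr):1\le l\le j\bigr\}.$$
The minima exist because fewer than $b^2$ numbers are removed. For fixed $b$ the sets $F_j^b$ are pairwise disjoint, and $F_j^b$ meets each of $D_1,\dots,D_j$.

Let $E_i(y)$ be the last set $F^{b_i(y)}_j$ defined by stage $y$. Thus $E_i(y)\subseteq[b_i(y),y)$. Join $x<y$ by an edge if $x\in E_i(y)$ for some $i<a$, and label the edge with the least such $i$.

*Cliques have bounded size.* By (1) and the disjointness above, any two sets $E_i(y)$ and $E_i(z)$ are equal or disjoint. Suppose all edges of a triangle $x<y<z$ have label $i$. Then $x\in E_i(y)\cap E_i(z)$, so $y\in E_i(z)=E_i(y)$, which is impossible. The finite Ramsey theorem for $a$ colours now bounds the size of cliques.

*The set $Y$ is safe.* Given $k$, choose $i\in I$ with $b=\lim_y b_i(y)\ge k$. By $\mathsf I\Sigma_1(Y)$, the list of blocks for $b$ is complete at some stage. So $E_i(y)$ is eventually a fixed set that meets every block on this list. All its elements are dead. ∎

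**Proof of Theorem A.** Let $Y$ be the join of $Z$ with the set parameters of a failure of $\mathsf I\Sigma^0_2$. Let $f$ be the graph of Lemma 2. Every $\Delta_1(f\oplus Z)$ set is $Y$-computable, so by Lemma 1 none is a solution. ∎

## 4. Adding a monotone sequence

From now on $M$ is countable, and $Y$ and its graph are fixed. Call $Z$ *good* if $Z$ computes $Y$, $\mathsf B\Sigma_2(Z)$ holds, and $Z$ is safe.

Given a linear order $L$, a set is *ascending* if $<_L$ agrees with $<$ on it, and *descending* if $<_L$ reverses $<$ on it.

**Proposition 3.** *If $Z$ is good and $L$ is a $Z$-computable linear order on $M$, there is an infinite ascending or descending set $G$ such that $G\oplus Z$ is good.*

If there is a $Z$-computable infinite ascending or descending set, we take it as $G$. Assume there is none. Then
$$\text{every nonempty $Z$-c.e. set has an $L$-least and an $L$-greatest element.} \tag{2}$$
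To see this, suppose that such a set $S$ has no $L$-greatest element. For $x\in S$ the set $S\cap[0,x]$ is finite, so we can search for $y\in S$ with $y>x$ and $y>_Lx$. Primitive recursion then gives a $Z$-computable infinite ascending set. The other case is symmetric.

Fix $\mathcal W$ as in (F2).

### Step 1. A cut

Consider the binary strings $\rho$ for which some $y\ge|\rho|$ satisfies
$$\forall x<|\rho|\ \ (\rho(x)=0\iff x<_Ly).$$
They form a $Z$-c.e. tree with nodes of every length. This tree belongs to $\mathcal W$, so it has a path $P\in\mathcal W$. Put $U_i=\{x:P(x)=i\}$. For every $n$ there is $y\ge n$ with
$$U_0\cap[0,n)\ <_L\ y\ <_L\ U_1\cap[0,n). \tag{3}$$
Here and below, comparisons of sets are elementwise. In particular, $U_0<_LU_1$.

The partition $M=U_0\sqcup U_1$ is not $Z$-computable. If it were, (2) would give $U_0$ an $L$-greatest element and $U_1$ an $L$-least element, whenever they are nonempty. Taking $n$ above these elements in (3) would give a $y$ in neither part. It follows that both parts are nonempty, $U_0$ has no $L$-greatest element, and $U_1$ has no $L$-least element.

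A *$0$-string* is a finite ascending set, and a *$1$-string* is a finite descending set. An $i$-string is *valid* if it is contained in $U_i$. An *extension* of an $i$-string is an $i$-string that has it as an initial segment.

**Lemma 4.** *Let $i<2$.*

1. *Every valid $i$-string has valid extensions with arbitrarily large last element.*
2. *If $(S_w)_{w\in M}$ are uniformly $Z$-c.e. sets of $i$-strings, then $\{w:S_w\text{ has a valid member}\}$ belongs to $\mathcal W$.*

*Proof.* By symmetry take $i=0$. For part 1, take any $n$ above the given string. The set $U_0\cap[0,n]$ is finite, so some $y\in U_0$ is $L$-above it. Then $y>n$, and we append $y$.

For part 2, the property is $\Sigma_1$ over $\mathcal W$. Its negation is equivalent to
$$\exists v\in U_1\ \forall\sigma\in S_w\ \neg(\sigma<_Lv).$$
Indeed, such a $v$ rules out valid members. Conversely, suppose there is no valid member. Then the last elements of the members of $S_w$ form a $Z$-c.e. subset of $U_1$. Let $v$ be its $L$-least element, given by (2), or any element of $U_1$ if it is empty.

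The displayed formula is also $\Sigma_1$ over $\mathcal W$, because $\mathcal W$ contains all $\Pi_1(Z)$ sets. Apply $\Delta^0_1$-comprehension. ∎

### Step 2. The key lemma

Write $\Phi_e^\sigma(b)$ for the computation with oracle $\sigma\oplus Z$ in which queries to $\sigma$ beyond its last element diverge. Halting computations persist under extension.

A *condition* is a pair $(\sigma_0,\sigma_1)$ in which $\sigma_i$ is a valid $i$-string. Conditions are extended coordinatewise. A condition *settles $k$ at $b$ on side $i$* if, for every $e<k$:

- **(a)** if $\Phi_e^\tau(b)$ halts for some valid extension $\tau$ of $\sigma_i$, then $\Phi_e^{\sigma_i}(b)$ halts;
- **(b)** $\Phi_e^{\sigma_i}(b)$ does not output a live $b$-block.

Settling is $\Sigma_1$ over $\mathcal W$. Clause (a) defines a relation in $\mathcal W$ by Lemma 4(2). Clause (b) is $\Sigma_2(Z)$, because being dead is $\Sigma_2(Z)$. Collection absorbs the quantifier over $e<k$.

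**Lemma 5.** *For every $k$, every condition $(\sigma_0,\sigma_1)$ has an extension that settles $k$ at some $b$ on some side.*

*Proof.* The *$b$-score* of a string $\tau$ is the number of $e<k$ for which $\Phi_e^\tau(b)$ halts. Having $b$-score at least $m$ is a $Z$-c.e. property.

A *split pair* consists of extensions $\tau_0$ of $\sigma_0$ and $\tau_1$ of $\sigma_1$, valid or not, with $\tau_0<_L\tau_1$. This notion is $Z$-computable. Since $U_0<_LU_1$, two valid extensions form a split pair, and at least one member of every split pair is valid.

Given $b$ and $m_0,m_1\le k$, search for a split pair whose members have $b$-scores at least $m_0$ and $m_1$, respectively. If the search halts, let $\tau_i(m_0,m_1,b)$, for $i<2$, be the members of the first pair found. The functions
$$b\longmapsto\Phi_e^{\tau_i(m_0,m_1,b)}(b)\qquad(e<k,\ \ i<2,\ \ m_0,m_1\le k)$$
form a finite family of uniformly partial $Z$-computable functions. By safety, fix $b$ on which none of them outputs a live $b$-block.

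Now let $m_i$ be the greatest $b$-score of a valid extension of $\sigma_i$. It exists by Lemma 4(2). Valid extensions attaining $m_0$ and $m_1$ form a split pair, so the search for these two values halts. One member $\tau_i$ of the pair it finds is valid. Replace $\sigma_i$ by $\tau_i$. Clause (a) holds because the score of $\tau_i$ is maximal, and (b) holds by the choice of $b$. ∎

### Step 3. The construction

Identify each condition with its code, which we take to be at least as large as every element of its strings. Apply Lemma 4(1) and then Lemma 5. This shows that every condition $p$ has an extension $q$ such that:

- both strings of $q$ have an element greater than $p$;
- $q$ settles the number $p$ at some $b$ on some side.

This relation between $p$ and $q$ is $\Sigma_1$ over $\mathcal W$. Searching for a witness gives a function $p\mapsto p^+$ in $\mathcal W$ that chooses such a $q$. Note that $p^+>p$.

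Put $p_0=(\varnothing,\varnothing)$ and $p_{s+1}=p_s^+$. Since $\mathcal W$ may fail $\Sigma^0_1$-induction, this recursion need not be total. Let $J$ be the set of $s$ for which $(p_0,\dots,p_s)$ exists as a finite sequence. By $\Delta^0_0$-induction these sequences are unique, and each term extends the earlier ones. The set $J$ contains $0$ and is closed under successor.

The numbers $p_s$, for $s\in J$, are unbounded. Otherwise all these increasing sequences would have codes below a fixed bound, and $J$ would be a nonempty finite set with no maximum.

Let $G_i$ be the union of the $i$-strings of the conditions $p_s$. Then $G_0$ is infinite and ascending, and $G_1$ is infinite and descending. Both belong to $\mathcal W$: to decide membership of $x$, search for $s$ with $p_s\ge x$ and inspect $p_{s+1}$.

A condition that settles $k$ also settles every smaller number on the same side. Since the $p_s$ are unbounded, there is therefore one side $i$ on which every $k$ is settled by some $p_s$. Put $G=G_i$.

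If $p_s=(\sigma_0,\sigma_1)$ settles $k$ at $b$ on side $i$, then
$$\Phi_e^{G\oplus Z}(b)\simeq\Phi_e^{\sigma_i}(b)\qquad\text{for all }e<k, \tag{4}$$
that is, both diverge or both halt with the same value. Indeed, a halting computation from $G\oplus Z$ is already a computation from the $i$-string of a later condition, so (a) applies. By (4) and (b), $G\oplus Z$ is safe.

It remains to prove $\mathsf B\Sigma_2(G\oplus Z)$. Let $A$ be $(G\oplus Z)$-c.e. By s-m-n, choose a computable function $x\mapsto e(x)$ such that, for every $b$, the computation $\Phi_{e(x)}^{G\oplus Z}(b)$ halts exactly when $x\in A$. By (4), $x\notin A$ if and only if

> there are $s\in J$ and $b$ such that $p_s=(\sigma_0,\sigma_1)$ settles $e(x)+1$ at $b$ on side $i$, and $\Phi_{e(x)}^{\sigma_i}(b)$ diverges.

Thus both $A$ and its complement are $\Sigma_1$ over $\mathcal W$, and so $A\in\mathcal W$. By (F3), $\mathsf B\Sigma_2(G\oplus Z)$ holds. This proves Proposition 3. ∎

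**Proof of Theorem B.** Let the model be topped by $Y$. Then $\mathsf I\Sigma_2(Y)$ fails, and $Y$ is good for the graph of Lemma 2.

Starting from $Z_0=Y$, use Proposition 3 to build good sets $Z_{n+1}=H_n\oplus Z_n$ for standard $n$. Since $M$ is countable, we can arrange that every linear order on $M$ computable in some $Z_n$ has one of the sets $H_m$ as a solution.

The sets computable in some $Z_n$ form an $\omega$-extension of the given model. It satisfies $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$ by (F1), and $\mathsf{ADS}$ by construction. The graph is an instance of $\mathsf{BRT}^2_2$ in this extension, and by Lemma 1 it has no solution there. ∎

## 5. Chains and antichains

As in [HS], it suffices to treat strict partial orders $\prec$ for which $x\prec y$ implies $x<y$. Indeed, given any partial order $Q$, first apply this special case to the order "$x<y$ and $x<_Qy$". If the result is an antichain, apply the special case inside it to "$x<y$ and $y<_Qx$". This yields a chain or antichain of $Q$.

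We prove the analogue of Proposition 3. Let $Z$ be good, let $\prec$ be such a $Z$-computable order, and fix $\mathcal W$ as in (F2). We may assume there is no $Z$-computable infinite chain or antichain.

**The partition.** Use the tree of Step 1 with $\prec$ in place of $<_L$. It gives a partition $M=U_0\sqcup U_1$ in $\mathcal W$ such that every set
$$R_n=\{y\ge n:\forall x<n\ (x\prec y\iff x\in U_0)\}$$
is nonempty. The sets $R_n$ decrease with $n$, and each is $Z$-computable. By transitivity, $U_0$ is downward closed under $\prec$. The replacement for (2) is:
$$\text{a $Z$-c.e. set $S$ that meets every $R_n$ meets both $U_0$ and $U_1$.} \tag{5}$$
If $S\subseteq U_0$, then every finite chain in $S$ can be extended by an element of $S\cap R_n$ for large $n$. Searching for extensions in $S$ gives a $Z$-computable infinite chain. If $S\subseteq U_1$, the same argument gives an infinite antichain. This proves (5).

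**Conditions.** Now $0$-strings are finite chains and $1$-strings are finite antichains. Validity and conditions are defined as before. Write $\sigma\prec y$ if $x\prec y$ for all $x\in\sigma$. For a condition $(\tau_0,\tau_1)$ to extend $(\sigma_0,\sigma_1)$, we additionally require
$$\sigma_0\prec y\quad\text{for all }y\in\tau_1\setminus\sigma_1.$$
This extension relation is transitive.

Both strings of a condition can be lengthened by arbitrarily large elements. For large $n$, apply (5) to $R_n$ and append an element of $R_n\cap U_i$ to $\sigma_i$. This replaces Lemma 4(1).

Lemma 4(2) still holds for $i=0$. By (5) and the downward closure of $U_0$, the set $S_w$ has a valid member exactly when $\{y:\exists\sigma\in S_w\ \sigma\prec y\}$ meets every $R_n$. So this property is $\Pi_1$ over $\mathcal W$ as well as $\Sigma_1$ over $\mathcal W$.

**Settling.** On side $0$ the definition is unchanged. On side $1$, let $\tau$ in clause (a) range over all antichains extending $\sigma_1$, valid or not, such that $\sigma_0\prec y$ for every $y\in\tau\setminus\sigma_1$. This range is $Z$-computable, so settling remains $\Sigma_1$ over $\mathcal W$. On either side, clause (a) covers the strings of all extensions of the condition.

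**Lemma 6.** *For every $k$, every condition $(\sigma_0,\sigma_1)$ has an extension that settles $k$ at some $b$ on some side.*

*Proof.* Given $b$ and $m,j\le k$, search for a tuple $(\tau,\rho_1,\dots,\rho_j)$ such that:

- each $\rho_l$ is a chain extending $\sigma_0$, with $b$-score at least $m$;
- $\tau$ is an antichain extending $\sigma_1$, with $b$-score at least $j$;
- every $y\in\tau\setminus\sigma_1$ satisfies $\rho_l\prec y$ for some $l$.

Consider the functions $b\mapsto\Phi_e^\pi(b)$, where $e<k$ and $\pi$ is a specified entry of the first tuple found for $(m,j,b)$. There are at most $k(k+1)^3$ of them. By safety, fix $b$ on which none outputs a live $b$-block.

Let $\rho$ be a valid extension of $\sigma_0$ with the greatest possible $b$-score, and call that score $m$. Let $j\le k$ be greatest such that the search for $(m,j,b)$ halts. It exists by (F1), since the search halts for $j=0$. Let $(\tau,\rho_1,\dots,\rho_j)$ be the tuple found.

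If some $\rho_l$ is valid, then $(\rho_l,\sigma_1)$ settles $k$ at $b$ on side $0$.

Otherwise $\tau$ is valid, because $U_0$ is downward closed. Then $(\rho,\tau)$ extends $(\sigma_0,\sigma_1)$, and we claim that it settles $k$ at $b$ on side $1$. Clause (b) holds by the choice of $b$. An extension $\tau'$ violating (a) would have score at least $j+1$. Then $j+1\le k$, and the tuple $(\tau',\rho_1,\dots,\rho_j,\rho)$ would contradict the maximality of $j$. ∎

**Proof of Theorem C.** Step 3 now applies with Lemma 6 in place of Lemma 5. It gives an infinite chain or antichain $G$ such that $G\oplus Z$ is good. Iterate as in the proof of Theorem B.

For the last assertion, take a countable model of $\mathsf B\Sigma_2+\neg\mathsf I\Sigma_2$, which exists by Paris and Kirby (see [HP]). With its $\Delta_1$-definable sets, it is a topped model to which the first assertion applies. ∎
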